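\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fc}{\mathfrak c}
\newcommand{\uc}{\underline c}
\newcommand{\uq}{\underline q}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Invasion speeds for monostable lattice equations\\ with sign-changing diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
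\maketitle

\begin{abstract}
A monostable reaction-diffusion equation whose diffusivity changes sign has continuous wavefronts for a half-line of speeds. Its Cauchy problem is ill-posed, so it is unclear whether the least of these speeds describes an invasion. We address this question for a lattice model from which the equation is derived, allowing any finite number of sign changes. As the mesh size tends to zero, the minimal speed of the lattice waves and the largest spreading speed of solutions with rapidly decaying data converge to the same number $\bar c$. It is given by a min-max formula in which the diffusion potential is replaced by its running maximum. The data may enter the backward region in an arbitrary way. For a positive-negative-positive diffusivity, $\bar c$ is strictly smaller than the threshold of the continuous wavefronts, unless that threshold is fixed by the first interval of positivity alone.

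\vspace{0.6cm}
\noindent\textbf{AMS Subject Classification:} 35K57; 34A33, 35C07, 35R25, 92D25

\smallskip
\noindent\textbf{Keywords:} Sign-changing diffusivity, spreading speed, lattice traveling waves, shock wavefronts, linear determinacy.
\end{abstract}

\section{Introduction}

This paper is about the speed of invasions described by the equation
\begin{equation}\label{e:E}
\rho_t=\bigl(D(\rho)\rho_x\bigr)_x+g(\rho),\qquad t\ge0,\ x\in\R,
\end{equation}
when $D$ changes sign. Set $\Phi(\rho)=\int_0^\rho D$. Equation \eqref{e:E} is the formal limit, as $h\to0$, of the system
\begin{equation}\label{e:L}
u_j'=\frac{\Phi(u_{j+1})-2\Phi(u_j)+\Phi(u_{j-1})}{h^2}+g(u_j),\qquad j\in\Z,
\end{equation}
where $u_j(t)$ is the density at the site $x_j=x_0+jh$. Here individuals leave a site at a rate that depends on its density, and $D<0$ expresses aggregation; see \cite{HPO,LP} for models of this kind. We assume:
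\begin{itemize}
\item[(D)] $D\in C^1[0,\infty)$, $D(0)>0$, and $D$ has finitely many zeros, all simple; $D$ is a positive constant for large $\rho$; $\Phi>0$ in $(0,\infty)$, and the local maxima of $\Phi$ have different heights.
\item[(g)] $g\in C^1[0,\infty)$, $g(0)=g(1)=0$, $\dot g(0)>0$, $g>0$ in $(0,1)$ and $g\le0$ in $(1,\infty)$.
\end{itemize}
A dot denotes the derivative in $\rho$. We fix $K\ge1$ such that $\Phi<\Phi(K)$ in $[0,K)$, and we consider solutions with values in $[0,K]$. This range is invariant for \eqref{e:L}, whose Cauchy problem is therefore globally well-posed. The condition on $D$ for large $\rho$ is only a normalization.

Continuous wavefronts of \eqref{e:E} that cross the regions where $D<0$ were constructed in \cite{MMMM,FMP} and, with convection, by Berti, Corli and Malaguti \cite{BCM}, whose paper is our starting point. They exist exactly for $c\ge c^*$. For the classical Fisher-KPP equation the minimal speed matters because localized populations spread at that speed \cite{AW}. For sign-changing $D$ we are not aware of an analogous theorem. Simulations in \cite{LHMS} show propagation at the speed $c^*$ in a model where $c^*$ is the linear speed. Equation \eqref{e:E} may also have discontinuous wavefronts. For bistable $g$, some of them were obtained from higher-order regularizations in \cite{LHSW}, and a whole family was classified in \cite{BCMs}, where minimality of the speed is proposed as one way to select the jump.

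The waves of \eqref{e:L} are well understood if $\Phi$ is increasing \cite{CG}; otherwise the comparison principle fails. For $g=0$ and a trilinear $\Phi$, Helmers and Herrmann \cite{HH} proved that solutions with well-prepared single-interface data converge, on bounded time intervals, to a Stefan problem with hysteresis. The same interface law had been predicted for the viscous regularization \cite{Pl,EP}. An invasion raises two further difficulties. The reaction drives sites into the backward region, so that no single-interface structure can be assumed. Moreover, the limit $t\to\infty$ must be taken before $h\to0$.

Our main result is that the critical speed of \eqref{e:L} for small $h$ is in general not $c^*$. It is the threshold $\bar c$ obtained by replacing $\Phi$ with its running maximum. Up to an error that vanishes with $h$, lattice waves exist above $\bar c$ and not below it; no solution with rapidly decaying data is faster than $\bar c$; and some such solution has speed $\bar c$. In particular, it can happen that \emph{every} solution with compactly supported data is slower than \emph{every} continuous wavefront of \eqref{e:E}.

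The main tool is a one-sided comparison principle with discontinuous profiles, valid for all solutions of \eqref{e:L}. It rests on two facts. First, the maximum of $\Phi(u_j)$ over past times is semiconvex in $j$. Near a steep barrier this forces the sites to enter the backward region one at a time, as they do for the special data of \cite{HH}. Second, most of these passages dissipate a definite amount of entropy, and this amount bounds their frequency.

Section \ref{s:main} states the results and Section \ref{s:prel} collects preliminary lemmas. Sections \ref{s:up} and \ref{s:low} bound the spreading speed from above and from below. Section \ref{s:waves} treats the lattice waves. Section \ref{s:ex} compares $\bar c$ with $c^*$ and gives examples.

\section{Main results}\label{s:main}

We write $\Delta_h$ for the second difference with step $h$, divided by $h^2$, and set
\[
c_L=2\sqrt{D(0)\dot g(0)},\qquad \lambda=\sqrt{\dot g(0)/D(0)}.
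\]

\begin{definition}
A \emph{lattice wave} with speed $c$ is a function $\phi\in C^1(\R;[0,K])$, $\phi\not\equiv0$, such that $\phi(+\infty)=0$ and
\begin{equation}\label{e:W}
c\phi'+\Delta_h\Phi(\phi)+g(\phi)=0.
\end{equation}
A nonzero solution $u$ of \eqref{e:L} is \emph{steep} if $\sup_{j\ge0}e^{\lambda x_j}u_j(0)<\infty$. With $X_\theta(t)=\sup\{x_j:u_j(t)\ge\theta\}$, its \emph{spreading speeds} are
\[
c^-[u]=\lim_{\theta\to0^+}\liminf_{t\to\infty}\frac{X_\theta(t)}t,\qquad
c^+[u]=\lim_{\theta\to0^+}\limsup_{t\to\infty}\frac{X_\theta(t)}t .
\]
\end{definition}

Lattice waves need not be monotone. Step data and compactly supported data are steep. Define
\[
\bar\Phi(\rho)=\max_{[0,\rho]}\Phi,\qquad \sigma(k)=\min\{\rho:\Phi(\rho)=k\}.
\]
The function $\bar\Phi$ is constant, equal to $B_i$, on finitely many maximal intervals $[a_i,b_i]$, which we call \emph{plateaus}. Elsewhere $\bar\Phi=\Phi$ and $D>0$. By (D), we have $\Phi<B_i$ in $(a_i,b_i)$ and $D(b_i)>0$. On $[0,1]$ we set
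\[
\bar q=\dot{\bar\Phi}\,g,\qquad \uq=Dg\,\one_{\mathcal S},\qquad\text{where }\ \mathcal S=\bigl\{\rho:\Phi^{-1}(\Phi(\rho))=\{\rho\}\bigr\}.
\]
Thus $0\le\uq\le\bar q$. Call $y$ \emph{admissible} if it is absolutely continuous on $[0,1]$, $y(0)=0$ and $y>0$ in $(0,1]$. In the spirit of Hadeler and Rothe \cite{HR}, we define
\begin{equation}\label{e:c}
\fc(q)=\inf_{y\ \rm admissible}\ \operatorname*{ess\,sup}_{(0,1)}\Bigl(\dot y+\frac qy\Bigr),\qquad \bar c=\fc(\bar q),\qquad \uc=\fc(\uq).
\end{equation}
We shall see that $c_L\le\uc\le\bar c<\infty$.

\begin{theorem}\label{t:waves}
Assume {\rm (D)} and {\rm (g)}. For every $\eps>0$ there is $h_0>0$ such that, for $h<h_0$:
\begin{enumerate}[(i)]
\item a lattice wave exists for every $c\ge\bar c+\eps$;
\item no lattice wave exists for $c\le\bar c-\eps$.
\end{enumerate}
If $K=1$, then every lattice wave satisfies $\phi(-\infty)=1$.
\end{theorem}

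\begin{theorem}\label{t:spread}
Assume {\rm (D)} and {\rm (g)}. For every $\eps>0$ there is $h_0>0$ such that, for $h<h_0$:
\begin{enumerate}[(i)]
\item every steep solution satisfies $\uc-\eps\le c^-[u]\le c^+[u]\le\bar c+\eps$;
\item some steep solution satisfies $c^-[u]\ge\bar c-\eps$.
\end{enumerate}
\end{theorem}

The two theorems give
\[
\lim_{h\to0}\ \inf\{c:\text{a lattice wave with speed $c$ exists}\}\ =\ \bar c\ =\ \lim_{h\to0}\ \sup_{u\ \rm steep}c^\pm[u].
\]
They also characterize linear determinacy: the speeds of all steep solutions tend to $c_L$, uniformly in the data, if and only if $\bar c=c_L$.

We now recall what we need from \cite[Section 2 and Theorem 6.1]{BCM}, in the case of zero convection. Condition $(\rm D_{pnp})$ means that $D>0$ in $(0,\alpha)\cup(\beta,1)$ and $D<0$ in $(\alpha,\beta)$. The equation $\dot y=c-Dg/y$ has a positive solution in $(0,\alpha)$ with $y(0)=0$ if and only if $c\ge c^*_{p,r}$. It has a positive solution in $(\beta,1)$ with $y(\beta)=y(1)=0$ if and only if $c\ge c^*_{p,l}$. These thresholds satisfy
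\begin{equation}\label{e:BCM}
c_L\le c^*_{p,r}\le2\sqrt{\sup_{(0,\alpha]}\frac{Dg}\rho},\qquad
2\sqrt{\dot D(\beta)g(\beta)}\le c^*_{p,l}\le2\sqrt{\sup_{(\beta,1]}\frac{Dg}{\rho-\beta}} .
\end{equation}
Continuous wavefronts exist if and only if $c\ge c^*_{pnp}$, and $c^*_{pnp}\ge\max\{c^*_{p,r},c^*_{p,l}\}$. Under $(\rm D_{pnp})$ we denote the first plateau by $[\alpha,b]$.

\begin{theorem}\label{t:pnp}
Assume {\rm (D)}, {\rm (g)} and $(\rm D_{pnp})$.
\begin{enumerate}[(i)]
\item We have
\begin{equation}\label{e:gap}
c^*_{p,r}\le\bar c\le\max\Bigl\{c^*_{p,r},\ \frac{1-\beta}{1-\alpha}\,c^*_{p,l}\Bigr\}.
\end{equation}
Hence $\bar c\le c^*_{pnp}$, with equality if and only if $c^*_{pnp}=c^*_{p,r}$.
\item If $\bar c>c^*_{p,r}$, then $b<1$ and the slowest lattice waves develop a shock. Precisely, let $\phi_h$ be lattice waves whose speeds tend to $\bar c$ as $h\to0$, and let $\Xi_h(\rho)=\max\{\xi:\phi_h(\xi)=\rho\}$. Then $\Xi_h(\alpha)-\Xi_h(b)\to0$.
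\end{enumerate}
\end{theorem}

\begin{remark}
When $\bar c>c_L$, we do not prove that \emph{every} steep solution has speed close to $\bar c$. For arbitrary steep data we only obtain the lower bound $\uc$, and we do not know whether exceptional solutions can be slowed down by a persistent backward phase. We do not treat convection or the case $D(0)=0$. If $D<0$ near $0$, then \eqref{e:L} does not preserve positivity.
\end{remark}

\section{Preliminary results}\label{s:prel}

Throughout, $v_j=\Phi(u_j)$ and $g_0=\max g$. Constants $C$ do not depend on $h$, and $o(1)$ refers to $h\to0$. The kernel $J_h(x)=h^{-1}(1-|x|/h)^+$ satisfies $\Delta_hV=J_h*V''$ and $h\sum_jJ_h(x_j-x)=1$.

We begin with the thresholds. Part (ii) below is the dual principle of Benguria and Depassier \cite{BD}, adapted to our discontinuous $q$.

\begin{lemma}\label{l:ode}
Let $q=\bar q$ or $q=\uq$.
\begin{enumerate}[(i)]
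\item We have $c_L\le\fc(q)<\infty$. If $c>\fc(q)$, then
\begin{equation}\label{e:y}
\dot y=c-q/y
\end{equation}
has an admissible solution with $\lim_{\rho\to0}y(\rho)/\rho\in(0,c_L/2)$.
\item If $0<c<\fc(q)$, there are a point $\rho_1<1$ interior to $\{q>0\}$ and a Lipschitz function $w$, positive in $[0,\rho_1)$ and zero afterwards, such that
\begin{equation}\label{e:BD}
2\int_0^1\sqrt{-\dot w\,w\,q}>c\int_0^1w .
\end{equation}
Almost everywhere in $(0,\rho_1)$, we have $\dot w<0$ where $q>0$ and $\dot w=0$ where $q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The choice $y=\rho$ shows that $\fc(q)<\infty$. Let $y_{\eps,c}$ solve \eqref{e:y} with $y(0)=\eps>0$. If $y_{\eps,c}\ge\tau\rho$ on $[0,1]$ for all $\eps$ and some $\tau>0$, then these functions are equi-Lipschitz, and they converge to an admissible solution as $\eps\to0$.

(i) Take $\tau>0$ and an admissible $y_0$ with $\dot y_0+q/y_0\le c-\tau$. By comparison $y_{\eps,c}\ge y_0+\tau\rho$, so an admissible solution exists. Near $\rho=0$ its graph is an orbit of $\rho'=-y$, $y'=(Dg)(\rho)-cy$, which tends to the origin within the first quadrant. The origin is therefore not a focus, and $c\ge c_L$. Hence $\fc(q)\ge c_L$, and $c>c_L$.

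The origin is then a node, with characteristic slopes $0<m_-<c_L/2<m_+$, and only one orbit in the quadrant has slope $m_+$. Lower $y(1)$ slightly and solve \eqref{e:y} backwards. The new solution is positive away from $0$ by continuous dependence, and near $0$ because $q>0$ there. It lies below the first one, so it is admissible. One of the two solutions has slope $m_-$.

(ii) If all $y_{\eps,c}$ were positive in $[0,1)$, we would have $y_{\eps,c+\tau}\ge\tau\rho$ for every $\tau>0$, and so $\fc(q)\le c$. Thus some $y=y_{\eps,c}$ reaches $0$ before $\rho=1$. Before this happens there is a point $\rho_2$, interior to $\{q>0\}$, with $y(\rho_2)<\eps/2$. On $[0,\rho_2]$ set $w=\exp(-\int_0^\rho q/y^2)$. The derivative of $yw$ is $cw-2\sqrt{-\dot wwq}$, whence
\[
2\int_0^{\rho_2}\sqrt{-\dot wwq}>c\int_0^{\rho_2}w+\frac\eps2 .
\]
It remains to let $w$ decrease linearly to $0$ on a short interval $[\rho_2,\rho_1]$.
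\end{proof}

In the rest of this section and in Section \ref{s:up} we also admit \emph{delayed} solutions: each $u_j$ is continuous, vanishes in $[0,t_j)$ for some $t_j\ge0$, and satisfies \eqref{e:L} for $t>t_j$. The proofs are unaffected, since they use the equation at a site only after that site has become positive. For an interval $I$ we set
\[
\cE(I;t_1,t_2)=\frac1h\int_{t_1}^{t_2}\sum_{x_j\in I}(v_{j+1}-v_j)^2\,dt,\qquad
M_j(t)=\max_{0\le s\le t}\bar\Phi\bigl(u_j(s)\bigr).
\]

\begin{lemma}\label{l:basic}
\begin{enumerate}[(i)]
\item $\cE(I;0,1)\le C(1+|I|)$.
\item If $M_j(t)>M_j(0)$, then $\Delta_hM_j(t)\ge-g_0$.
\item If $\Delta_hM_j\ge-g_0$ for $x_n-d\le x_j\le x_n$, then $M_{n-j}\le M_n+C_d\,jh$ for $0\le jh\le d/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth cutoff $\chi$, summation by parts gives
\[
\frac d{dt}\,h\sum\chi_j\int_0^{u_j}\Phi=-\frac1h\sum\frac{\chi_j+\chi_{j+1}}2(v_{j+1}-v_j)^2+h\sum\Bigl(\frac{v_j^2}2\Delta_h\chi_j+\chi_jv_jg(u_j)\Bigr),
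\]
and (i) follows. For (ii), let $s\in(0,t]$ be the first time when $u_j=\sigma(M_j(t))$. Then $u_j'(s)\ge0$, $v_j(s)=M_j(t)$ and $v_{j\pm1}(s)\le M_{j\pm1}(t)$; insert this in \eqref{e:L}. For (iii), suppose $M_{l-1}-M_l=ph$ with $x_n-d/2\le x_l\le x_n$. All increments to the left of $x_l$, down to $x_n-d$, are then at least $(p-g_0d)h$. Since $M$ is bounded, $p\le C_d$.
\end{proof}

The next lemma describes a site that reaches a new record. The solution is flat around it, and it was already flat ahead of it during any preceding interval of length $O(h)$ and dissipation $O(h)$. Let $\pi^L$ be the probability vector on $\{1,\dots,L\}$ proportional to $j(L+1-j)$.

\begin{lemma}\label{l:record}
Let $k>0$, $r=\sigma(k)$ and $d>0$. Along a sequence $h\to0$, take sites $n$, times $t_0<T$, and functions $u_j$ that satisfy \eqref{e:L} on $[t_0,T]$ for $x_j>x_n-d$. Assume that
\begin{enumerate}[(a)]
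\item $u_n(T)=r$, $\limsup u_n(t_0)<r$, and $u_j\le r$ on $[t_0,T]$ for all $j\ge n$;
\item $\limsup\max_{[t_0,T]}v_{n-j}\le k$ for every fixed $j\ge1$.
\end{enumerate}
Then the following holds.
\begin{enumerate}[(i)]
\item We have $(T-t_0)/h^2\to\infty$. Up to a subsequence, $u_{n+j}(T+h^2\tau)$ converges for every $j$, locally uniformly in $\tau\le0$, to a constant $u_j^*$ with $\Phi(u^*_j)=k$. Moreover $u_j^*=r$ for $j\ge0$.
\item Let $T'\in[t_0,T]$ satisfy $T-T'\le Eh$ and $\cE([x_n,x_n+1];T',T)\le Eh$. Then, for every fixed $N$,
\[
\min_{t\in[T',T]}\ \sum_j\pi^N_jv_{n+j}(t)\ge k-C_{E,k}N^{-1/4}-o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Relabel so that $n=0$, and use the time $\tau=(t-T)/h^2$. The equation becomes
\[
u_j'=v_{j+1}-2v_j+v_{j-1}+h^2g(u_j).
\]

(i) By compactness we obtain a limit that solves this equation with $h=0$, at least where $u_j>0$. It satisfies $v_j\le k$ for all $j$, $u_0\le r$ and $u_0(0)=r$. Hence
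\[
(r-u_0)'\ge-2(k-v_0)\ge-C(r-u_0),
\]
so $u_0=r$ at all earlier times. By (a), $(T-t_0)/h^2$ cannot have a bounded subsequence. The equation at $j=0$ now gives $v_{\pm1}\equiv k$. Since $\Phi^{-1}(k)$ is finite, $u_{\pm1}$ are constant. We conclude by induction on $|j|$.

(ii) Choose $k_1\in(0,k)$ so that $[k_1,k)$ contains no $B_i$, and set $P(\rho)=\int_0^\rho(\Phi-k_1)^+$. For $\rho\le r$ we have $P(\rho)=p(\Phi(\rho))$, where $p=P\circ\sigma$. Since the zeros of $D$ are simple, $p$ is H\"older continuous with exponent $1/2$ on $[0,k]$. Also $k-l\le C(p(k)-p(l))$ for $l\in[0,k]$. Set
\[
P_L(\tau)=\sum_j\pi^L_jP(u_j),\qquad e(\tau)=\sum_{0\le j\le1/h}(v_{j+1}-v_j)^2,\qquad\Theta=\frac{T-T'}{h^2}\le\frac Eh .
\]
Then $\int_{-\Theta}^0e\le E$. We only use $L\le\max\{N,2\sqrt\Theta\}$. Summation by parts gives
\[
|P_L'|\le C\bigl(L^{-3/2}e^{1/2}+L^{-1}e+h^2\bigr).
\]
Thus, for small $h$, $P_L$ oscillates by at most $CL^{-1/2}$ on subintervals of $[-\Theta,0]$ of length at most $L^2$.

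Suppose $L^2\le\Theta$. Every $\tau$ lies in a subinterval of length $L^2$, and this subinterval contains a time when $e\le E/L^2$. At that time $v$ oscillates by at most $(2E/L)^{1/2}$ on $\{1,\dots,2L\}$. It follows that $|P_L-P_{2L}|\le CL^{-1/4}$ on the whole of $[-\Theta,0]$.

We add these estimates for $L=N,2N,\dots$, and stop at the first $L$ with $L^2>\Theta$. For that $L$, the oscillation of $P_L$ on $[-\Theta,0]$ is at most $CL^{-1/2}$. Hence the oscillation of $P_N$ is at most $CN^{-1/4}$. Since $P_N(0)\to p(k)$ by (i), the claim follows.
\end{proof}

\section{Comparison with discontinuous profiles}\label{s:up}

Fix $\bar c<c_0<c$. Let $y$ be given by Lemma \ref{l:ode}(i) for $\bar q$ and $c_0$, extended with slope $c_0$ for $\rho>1$. Define $V$ and $U$ by
\[
V'=-y(\sigma(V)),\qquad U=\sigma(V).
\]
Then $V$ is a decreasing bijection from $\R$ onto $(0,\infty)$. The profile $U$ jumps from $b_i$ to $a_i$ at the point $\xi_i$ where $V=B_i$. Set $\ell_i=b_i-a_i$, and let $U'$ denote the derivative away from the jumps. From \eqref{e:y},
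\begin{equation}\label{e:V}
V''=A+c_0\sum_i\ell_i\delta_{\xi_i},\qquad A=c_0|U'|-g^+(U).
\end{equation}
At $+\infty$ the ratio $|U'|/U$ has a limit in $(0,\lambda)$. In particular $A$ is integrable on right half-lines.

\begin{proposition}\label{p:comp}
For every small $\eps>0$ there is $h_0>0$, independent of $x_0$, with the following property. If $h<h_0$ and a solution, possibly delayed, satisfies $\bar\Phi(u_j(0))\le V(x_j)$ for all $j$, then
\[
\bar\Phi(u_j(t))\le V(x_j-ct-2\eps)\qquad\text{for }j\in\Z,\ t\in[0,1].
\]
\end{proposition}

\begin{proof}
Choose $\mu>0$ with $V'\le-2\mu$ on each interval $I_i=[\xi_i-1,\xi_i+c+3]$, and set $d=\min\{1,\mu/(4g_0)\}$. Take $\eps<d/16$ so small that the points $\xi_i$ are more than $10\eps$ apart, no interval $[V(\xi_i+3\eps),B_i)$ contains a critical value of $\Phi$, and
\begin{equation}\label{e:latent}
\bigl|\{\rho\in(a_i,b_i):\Phi(\rho)\le V(\xi_i+3\eps)\}\bigr|>\frac{c_0}c\,\ell_i\qquad\text{for every }i.
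\end{equation}
Suppose that the claim fails along a sequence $h\to0$. The supremum over $j$ of
\[
Q_j(t)=\bar\Phi(u_j(t))/V(x_j-ct-2\eps)
\]
is continuous in $t$ and initially less than $1$. Let $t^*\le1$ be the first time when it equals $1$. From now on $t\le t^*$, so that
\begin{equation}\label{e:boot}
M_j(t)\le V(x_j-ct-2\eps),\qquad s_i(t):=\sup\{x_j:M_j(t)\ge B_i\}\le\xi_i+ct+2\eps .
\end{equation}
When we discuss a single plateau we drop the index $i$ and take $\xi_i=0$.

\smallskip\noindent\emph{Step 1: $M$ is steep near the jumps.} We claim that, for $t>0$,
\begin{equation}\label{e:steep}
0\le x_j-ct\le1,\quad M_j\ge V(x_j-ct)\quad\Longrightarrow\quad M_j-M_{j+1}\ge\mu h,\quad M_{j-1}-M_j\ge\frac{\mu h}2 .
\end{equation}
Lemma \ref{l:basic}(ii) applies at every site $l$ where $M_l>V(x_l)$, and in particular at $j$. So the second inequality follows from the first. If the first fails, induction on $l$ gives, for $x_j\le x_l\le x_j+d$,
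\[
M_l\ge M_j-\tfrac32\mu(x_l-x_j)>V(x_l),\qquad \frac{M_{l+1}-M_l}h>-\mu-g_0(x_l-x_j).
\]
At the last such $l$, \eqref{e:boot} yields
\[
V(x_j-ct)-\tfrac32\mu d\le M_l\le V(x_j-ct)-2\mu(d-h-2\eps),
\]
which is impossible for small $h$. This proves \eqref{e:steep}.

Apply \eqref{e:steep} repeatedly while moving to the left. We find $\delta_0=\delta_0(\eps)>0$ such that
\begin{equation}\label{e:near}
x_j-ct\ge\eps/4,\quad M_j(t)\ge B-\delta,\quad0\le\delta\le\delta_0\quad\Longrightarrow\quad s(t)\ge x_j-2\delta/\mu-h .
\end{equation}
Indeed, it is enough that $B-\delta_0\ge V(\eps/8)$ and $2\delta_0/\mu\le\eps/16$.

\smallskip\noindent\emph{Step 2: the contact occurs near a jump.} Fix $\kappa_0>0$. Consider the points where $U\le K+1$ that are at distance at least $\kappa_0/2$ from all $\xi_i$. By \eqref{e:V}, at these points and for small $h$,
\[
\Delta_hV+g(U)\le\tfrac12(c_0+c)|U'| .
\]
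Moreover $|U'|$ is comparable to $U$ there, and $D(U)$ is bounded away from $0$. Hence, if $x_j-ct-2\eps$ is such a point and $Q_j$ is close enough to $1$, then $Q_j'<0$. The required closeness depends on $h$ but not on $j$.

It follows that $Q_j(t^*)=1$ at some site with $|x_j-\xi_i-ct^*-2\eps|\le\kappa_0$. At this site $M_j\ge B_i-C\kappa_0$. Choosing $\kappa_0$ small, we deduce from \eqref{e:near} that
\begin{equation}\label{e:ahead}
s_i(t^*)\ge\xi_i+ct^*+\tfrac32\eps\qquad\text{for some }i.
\end{equation}
The remaining steps contradict \eqref{e:ahead}.

\smallskip\noindent\emph{Step 3: an entropy inequality.} Fix $\kappa\in(0,\eps/4)$. By Fubini's theorem there is $\eta\in(\eps/2,\eps)$, depending on $h$, such that the functions $z_i(t)=s_i(t)-\xi_i-ct-\eta$ satisfy
\begin{equation}\label{e:fubini}
\sum_i\bigl|\{t:|z_i(t)|\le\kappa\}\bigr|\le C\kappa/\eps .
\end{equation}
A subscript $j$ on $V$, $U$ or $U'$ now means evaluation at $x_j-ct-\eta$. Set
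\[
p_j=v_j-V_j,\qquad\iota_j=\one_{\{p_j>0\}},\qquad G_j=\bigl|\{\rho\in(0,u_j):\Phi(\rho)>V_j\}\bigr| .
\]
The quantity $G_j$ is one of Plotnikov's entropies \cite{Pl}, taken at a moving level. We have
\[
\iota_j\Delta_hp_j=\Delta_hp_j^+-\cD_j,\qquad\cD_j:=h^{-2}\sum_{l=j\pm1}(p_l^+-\iota_jp_l)\ge0 .
\]
The function $G_j$ is continuous in $t$. Except at finitely many times, $V_j$ is a regular value of $\Phi$. Then $G_j=\sum_l(-1)^l(u_j-r_l)^+$, where $r_0=U_j<r_1<\dots$ are the roots of $\Phi=V_j$. Since $V_j$ increases in time, $(-1)^lr_l'>0$. Hence $G_j'=\iota_ju_j'-R_j$ a.e., with $\iota_jc|U'_j|\le R_j\le\sum_l|r_l'|$. That is,
\begin{equation}\label{e:G}
G_j'=\Delta_hp_j^+-\cD_j+\iota_j\bigl(\Delta_hV_j+g(u_j)\bigr)-R_j .
\end{equation}
As in Hilpert's inequality for hysteresis operators \cite{Hi}, we add a term that accounts for the changes of phase:
\[
H(t)=h\sum_jG_j+\frac{c_0}c\sum_i\ell_i\,(z_i-\kappa)^+ .
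\]
The sums over $j$ converge by \eqref{e:boot}, and $H(0)=0$. We multiply \eqref{e:G} by $h$, sum over $j$, and insert \eqref{e:V}. Besides the dissipation, three terms remain.

The first term is $h\sum\iota_j(J_h*A-A)(x_j-ct-\eta)$. Its absolute value has time integral $o(1)$, because $J_h*A\to A$ in $L^1$ on right half-lines.

The second term is $h\sum\iota_j(g(u_j)-g(U_j))$. If $\iota_j=1$, then $u_j>U_j$. Moreover $u_j-U_j=G_j$, unless $\xi_i+ct+\eta\le x_j\le s_i$ for some $i$. So this term is at most $C(H+\kappa+h)$.

The third term comes from the Dirac masses. The $i$-th mass contributes at most $c_0\ell_i$. It contributes only if $\iota_j=1$ at a site with $|x_j-\xi_i-ct-\eta|<h$. In that case $M_j\ge B_i-Ch$, and \eqref{e:near} gives $z_i>-\kappa$ for small $h$. If $z_i>\kappa$, the contribution is cancelled by the derivative $-c_0\ell_i$ of the $i$-th added term in $H$. The other times are controlled by \eqref{e:fubini}.

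Let $\mathcal J(t)$ be the sum of the jumps of $H$ in $[0,t]$. We have proved that
\begin{equation}\label{e:H}
H(t)\le C\int_0^tH+\frac{C\kappa}\eps+o(1)+\mathcal J(t)-h\int_0^t\sum_j\cD_j ,
\end{equation}
with $C$ independent of $\kappa$.

\smallskip\noindent\emph{Step 4: the solution at a crossing time.} Consider one plateau, and let $T_n$ be the first time when $M_n\ge B$. Suppose that $x_n\ge cT_n+\eps/2$. We claim that, uniformly in such $n$ and for each fixed $j$,
\begin{equation}\label{e:shape}
u_{n+j}(T_n)\to a\quad(j\ge0),\qquad u_{n-j}(T_n)\to b\quad(j\ge1).
\end{equation}
By \eqref{e:steep}, at the time $T_n$ we have $M_l>B$ for $cT_n\le x_l<x_n$, and $M_l<B$ for $l>n$. By Lemma \ref{l:basic}(ii) and (iii), $M_{n-j}(T_n)\le B+Cjh$. Also $u_n(0)\le U(\eps/2)<a$. So Lemma \ref{l:record} applies with $k=B$, $r=a$, $t_0=0$ and $T=T_n$. All the limits $u_j^*$ belong to $\{a,b\}$.

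Suppose that $u^*_{-m}=a$, with $m\ge1$ minimal. Fix $\tau_0>0$ and set
\[
\zeta_j(\tau)=h^{-1}\bigl(v_{n-j}(T_n+h^2\tau)-B\bigr),\qquad\tau\in[-\tau_0,0].
\]
Since $a$ is a local maximum point of $\Phi$, we have $\zeta_0\le0$ and $\zeta_m\le0$ for small $h$. For $0<j<m$ we have $\zeta_j\le Cm$ and
\[
\zeta_j'=D(u_{n-j})\bigl(\zeta_{j+1}-2\zeta_j+\zeta_{j-1}+O(h)\bigr),\qquad D(u_{n-j})\to D(b)>0 .
\]
We compare with $C'(e^{-\nu(\tau+\tau_0)}+h)\sin(\pi j/m)$, where $C'$ and $\nu>0$ do not depend on $\tau_0$. Since $\tau_0$ is arbitrary, we get $\limsup\zeta_1(0)\le0$.

On the other hand $u_n'(T_n)\ge0$, and $v_{n+1}(T_n)\le B-\mu h$ by \eqref{e:steep}. So \eqref{e:L} gives $\zeta_1(0)\ge\mu-g_0h$. This contradiction proves \eqref{e:shape}.

\smallskip\noindent\emph{Step 5: the dissipation compensates most jumps.} The function $(z-\kappa)^+$ jumps only when $s$ moves to a site $x_n>cT_n+\eta+\kappa$. By \eqref{e:steep} we then have $T_{n-1}<T_n$, so the corresponding jump of $H$ is at most $hc_0\ell/c$. The intervals $(T_{n-1},T_n)$ are disjoint. Fix $E>0$, and call the jump \emph{good} if
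\[
T_n-T_{n-1}\le Eh\qquad\text{and}\qquad\cE(I;T_{n-1},T_n)\le Eh .
\]
By Lemma \ref{l:basic}(i) there are at most $C/(Eh)$ other jumps, and they contribute at most $C/E$ to $\mathcal J$. We claim that there is $N'$ such that, for small $h$, every good jump satisfies
\begin{equation}\label{e:diss}
\int_{T_{n-1}}^{T_n}\sum_{|j|\le N'}\cD_{n+j}\,dt\ge\frac{c_0}c\,\ell .
\end{equation}

For bounded $j$, small $h$ and $t\in[T_{n-1},T_n]$, we have $V(3\eps)\le V_{n+j}\le V(\kappa/2)$. Set $k'=\frac12(B+V(\kappa/2))$ and $\psi_j=(k'-v_{n+j})^+$. Then $p_{n+j}^-\le C_\kappa\psi_j^2$. By Lemma \ref{l:record}(ii) there is $N=N(E,\kappa)$ such that, at every time in $[T_{n-1},T_n]$, one of $\psi_1,\dots,\psi_N$ vanishes. The discrete Hardy inequality, centered at that site, gives
\begin{equation}\label{e:hardy}
\sum_{2N\le|j|\le N'}\frac{\psi_j^2}{j^2}\le16\sum_{|j|\le N'}(v_{n+j+1}-v_{n+j})^2 .
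\end{equation}
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $\delta>0$ put $\chi_j=\chi(\delta\log(|j|/3N))$, with $\chi_0=1$. The second differences of this sequence are bounded by $C\delta/j^2$ and are supported in $2N\le|j|\le N'$, for some $N'=N'(N,\delta)$.

Let $Z_j=u_j-G_j=|\{\rho\in(0,u_j):\Phi(\rho)\le V_j\}|$. Subtracting \eqref{e:G} from \eqref{e:L}, we find at the sites under consideration
\[
Z_j'=\cD_j-\Delta_hp_j^-+O_\kappa(1).
\]
We multiply by the cutoff, sum by parts and use \eqref{e:hardy}:
\[
\int_{T_{n-1}}^{T_n}\sum_j\chi_j\cD_{n+j}\,dt\ \ge\ \sum_j\chi_j\bigl(Z_{n+j}(T_n)-Z_{n+j}(T_{n-1})\bigr)-C_\kappa\delta E-o(1).
\]
Now apply \eqref{e:shape} at the two times $T_{n-1}$ and $T_n$. Between them $V_{n+j}$ changes by $O(h)$. Hence all terms of the last sum tend to $0$, except the one with $j=-1$, where the density goes from $a+o(1)$ to $b+o(1)$. The lower limit of that term is at least the left-hand side of \eqref{e:latent}. This proves \eqref{e:diss} if $\delta$ is small.

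\smallskip\noindent\emph{Conclusion.} The space-time windows in \eqref{e:diss} are disjoint, also for different plateaus, and each of them precedes its jump. Thus \eqref{e:H} and Gronwall's lemma give
\[
H(t^*)\le C\bigl(\kappa/\eps+1/E\bigr)+o(1),
\]
with $C$ independent of $\kappa$ and $E$. But \eqref{e:ahead} gives $H(t^*)\ge c_0\ell_i\eps/(4c)$. Taking $\kappa$ small and $E$ large, we reach a contradiction.
\end{proof}

Steep data satisfy the assumption of Proposition \ref{p:comp} after a translation. We apply the proposition on consecutive unit time intervals. For $h<h_0$ and some $\xi_0$ depending on the data, we obtain
\begin{equation}\label{e:upper}
\bar\Phi(u_j(t))\le V\bigl(x_j-(c+2\eps)t-\xi_0\bigr)\qquad\text{for all }j\in\Z,\ t\ge0 .
\end{equation}
Since $c>\bar c$ and $\eps$ are arbitrary, this proves the upper bound in Theorem \ref{t:spread}(i), also for delayed solutions.

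\section{The lower bound for the spreading speed}\label{s:low}

We estimate the growth of a weighted total mass, in the spirit of the bulk burning rate of \cite{CKOR}. Fix $0<c<\uc$, take $w$ from Lemma \ref{l:ode}(ii) with $q=\uq$, and set $W(\rho)=\int_0^\rho w$.

\begin{proposition}\label{p:low}
There is $k_0>0$ such that, for small $h$, every nonzero solution satisfies $\liminf_{t\to\infty}v_n(t)\ge k_0$ for every $n$. If moreover $\sum_{j\ge0}u_j(0)<\infty$, then
\begin{equation}\label{e:bulk}
\liminf_{t\to\infty}\frac ht\sum_{x_j\ge0}W(u_j(t))\ge c\,W(1).
\end{equation}
\end{proposition}

\begin{proof}
Choose $k_0,\nu>0$ so that $\{\Phi\le k_0\}$ is an interval on which $D\ge D(0)/2$ and $g\ge2\nu^2\Phi$. Let $m'=\frac12D(0)\nu^2m(1-m/k_0)$. All sites are positive at $t=1$. If $m(1)>0$ is small, then $v_j>m\cos\nu(x_j-x_n)$ at $t=1$ for $|x_j-x_n|<\pi/(2\nu)$. At a first later contact we would have $v_j'\ge\frac12D(0)\nu^2v_j$, which is impossible. This proves the first claim.

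Each component of the complement of $\mathcal S$ is the full preimage under $\Phi$ of an interval, and $w$ is constant on it. On $\mathcal S$, $D$ is bounded away from $0$. Hence $w=\omega\circ\Phi$, with $\omega$ Lipschitz and nonincreasing. Set $\zeta(k)=\int_0^k\sqrt{-\omega'}$. By \eqref{e:BD} there is a continuous function $f$, compactly supported in the interior of $\Phi(\mathcal S\cap(0,\rho_1))$, such that
\[
0\le f(\Phi(\rho))\le w(\rho)g(\rho)\quad\text{for all }\rho,\qquad S_0:=2\int\sqrt f\,d\zeta>cW(1).
\]
Let $k_2<\Phi(\rho_1)$ bound the support of $f$.

Take a smooth cutoff $\chi$ that vanishes for $x\le0$, equals $1$ for $x\ge L$, and satisfies $|\chi''|\le CL^{-2}$. Summability on the right persists in time, since $\Phi$ and $g$ are Lipschitz and vanish at $0$. The primitive of $\omega$ is concave, so summation by parts gives
\[
\frac d{dt}\,h\sum\chi_jW(u_j)\ge S-\frac CL,\qquad
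S=\sum_{x_j\ge L}\Bigl(\frac{|\omega(v_{j+1})-\omega(v_j)|\,|v_{j+1}-v_j|}h+h\,w(u_j)g(u_j)\Bigr).
\]
For large $t$ we have $v_j\ge k_0/2$ on $[L,2L]$. If also $v_j\le k_2$ on this interval, then $S\ge S_0$, provided $L$ was chosen large.

Otherwise $v_j$ goes from above $k_2$ to $0$ as $j\to\infty$. By the Cauchy--Schwarz inequality,
\[
S\ge\sum_{x_j\ge L}\Bigl(\frac{|\zeta(v_{j+1})-\zeta(v_j)|^2}h+hf(v_j)\Bigr)\ge2\sum_{x_j\ge L}\sqrt{f(v_j)}\,|\zeta(v_{j+1})-\zeta(v_j)| .
\]
If $S\le S_0$, the increments of $\zeta(v_j)$ are at most $\sqrt{S_0h}$. The function $f$ is a continuous function of $\zeta$, because $\zeta$ is strictly increasing near the support of $f$. So the last expression is at least $S_0-o(1)$.

In all cases $S\ge S_0-o(1)$ for large $t$. We obtain \eqref{e:bulk} by taking $L$ large and $h$ small.
\end{proof}

For a steep solution, \eqref{e:upper} gives $h\sum_{x_j\ge0}W(u_j)\le W(1)X_\theta(t)^++C\theta t+C$. Together with \eqref{e:bulk}, this yields $c^-[u]\ge c$. The proof of Theorem \ref{t:spread}(i) is complete.

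\section{Lattice waves}\label{s:waves}

For a function $\phi:\R\to[0,K]$ we write
\[
v=\Phi(\phi),\qquad\tilde v=J_h*v,\qquad F=c\phi+\tilde v' .
\]
Equation \eqref{e:W} then reads $F'=-g(\phi)$.

\begin{lemma}\label{l:wave}
Let $c>0$, and let $\phi$ be Lipschitz and solve \eqref{e:W} a.e.\ on an unbounded interval.
\begin{enumerate}[(i)]
\item On that interval $|F|+|\tilde v'|\le C(1+c)$.
\item If $\phi\le r<1$ near an infinite end of the interval, then $\phi$ is integrable there, and $\phi$, $\tilde v$, $F$ tend to $0$.
\item If the interval contains a left half-line on which $\phi\le r<1$, then $\phi=0$ on that half-line.
\end{enumerate}
\end{lemma}

\begin{proof}
Every unit interval contains a point where $|\tilde v'|\le\Phi(K)$, and $F'$ is bounded. This gives (i). In (ii), $F$ is monotone and bounded, so $g(\phi)$ and $\phi$ are integrable. Since $\phi$ is Lipschitz, it tends to $0$, and so do $\tilde v$ and $F$. In (iii) we get $F\le0$, hence $\tilde v'\le0$. Since $\tilde v(-\infty)=0$, it follows that $\tilde v=0$.
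\end{proof}

For the existence proof we also need \emph{forced waves}. A forced wave equals $K$ on $(-\infty,\xi_*)$, is Lipschitz and solves \eqref{e:W} a.e.\ on $(\xi_*,\infty)$, and tends to $0$ at $+\infty$. The next proposition recovers, as an inequality, the integral equation of Gilding and Kersner \cite{GK}.

\begin{proposition}\label{p:limit}
Along a sequence $h\to0$, let $\phi_h$ be lattice waves or forced waves with speeds $c_h\to c\in(0,\infty)$. For $\rho\in(0,1)$ and small $h$, the point $\Xi_h(\rho)=\max\{\xi:\phi_h(\xi)=\rho\}$ exists, and
\begin{equation}\label{e:match}
\tilde v_h(\Xi_h(r))\to k\qquad\text{whenever }r=\sigma(k)\in(0,1).
\end{equation}
Up to a subsequence, $\int_{\Xi_h(\rho)}^\infty g(\phi_h)$ converges to a nondecreasing function $\Gamma(\rho)\ge0$, and
\begin{equation}\label{e:GK}
Y:=c\rho-\Gamma>0,\qquad\dot\Gamma\ge\bar q/Y\qquad\text{a.e.\ on }\{\bar q>0\}.
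\end{equation}
Moreover $c\ge\bar c$.
\end{proposition}

\begin{proof}
We drop the index $h$ on the profiles. For a lattice wave, $\sup\phi\ge1$ by Lemma \ref{l:wave}(iii), so $\Xi(\rho)$ exists. For a forced wave, the quantity
\[
\tilde v'(\xi_*)=-h^{-2}\int_{\xi_*}^{\xi_*+h}(\Phi(K)-v)
\]
is bounded, so $\tilde v(\xi_*)\ge\Phi(K)-Ch$. Since $\bar\Phi(\rho)<\Phi(K)$ and $\tilde v$ is uniformly Lipschitz, $\Xi(\rho)$ exists and $\Xi(\rho)\ge\xi_*+2d$ for some $d=d(\rho)>0$. In both cases $F(\xi)=\int_\xi^\infty g(\phi)$ is bounded, and $\Gamma$ exists by Helly's theorem.

We prove \eqref{e:match}. Let $M(\xi)=\max_{[\xi,\infty)}v$. The proofs of Lemma \ref{l:basic}(ii) and (iii) give $\Delta_hM\ge-g_0$ for $\xi\ge\Xi(r)-d$, and $M(\Xi(r)-jh)\le k+Cjh$. Multiplying \eqref{e:W} by $v$ and a cutoff, we also get
\[
\int_{\Xi(r)}^{\Xi(r)+2}\bigl(v(\xi+h)-v(\xi)\bigr)^2d\xi\le Ch^2 .
\]
Thus Lemma \ref{l:record}(ii) applies to $u_j(t)=\phi(\Xi(r)+jh-c_ht)$, with $n=0$, $T=0$, $T'=-2h/c_h$ and $t_0$ sufficiently negative. Averaging its conclusion in time with the kernel $J_h$, we obtain
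\[
\sum_j\pi_j^N\,\tilde v\bigl(\Xi(r)+(j+1)h\bigr)\ge k-CN^{-1/4}-o(1).
\]
On the other hand $\tilde v(\Xi(r)+h)\le k$. Since $\tilde v$ is uniformly Lipschitz and $N$ is arbitrary, \eqref{e:match} follows.

Now let $r'<r$ be interior points of the same component of $\{\bar q>0\}$, and set $k=\Phi(r)$, $k'=\Phi(r')$. On $[\Xi(r),\Xi(r')]$ we have $\phi\le r$, and therefore
\[
-\tilde v'=c_h\phi-F\le Y_h:=c_hr-F(\Xi(r')).
\]
By \eqref{e:match}, $Y_h>0$ for small $h$. For $\rho\le r$ we have $r-\rho\le C_r(k-\Phi(\rho))$. Hence, with a larger $C_r$,
\[
J_h*g(\phi)\ge\gamma(\tilde v)\quad\text{for }\xi\ge\Xi(r)+h,\qquad\text{where }\gamma(l)=\bigl(g(r)-C_r(k-l)\bigr)^+ .
\]
It follows that
\[
Y_h\int_{\Xi(r)}^{\Xi(r')}g(\phi)\ge-\int_{\Xi(r)}^{\Xi(r')}\gamma(\tilde v)\,\tilde v'-Ch .
\]
In the limit, $(cr-\Gamma(r'))(\Gamma(r)-\Gamma(r'))\ge\int_{k'}^k\gamma$. Divide by $r-r'$ and let $r'\to r$. This gives \eqref{e:GK} wherever $\Gamma$ is differentiable.

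Finally, read $\bar q/Y$ as $0$ where $\bar q=0$, and set
\begin{equation}\label{e:Z}
Z(\rho)=c\rho-\int_0^\rho\frac{\bar q}Y .
\end{equation}
By \eqref{e:GK}, $Z\ge Y$. Hence $Z\ge0$ on the closure of $\{\bar q>0\}$, and also on the plateaus, where $Z$ increases. For $\tau>0$ the function $y=Z+\tau\rho$ is admissible and satisfies $\dot y+\bar q/y\le c+\tau$. Therefore $\bar c\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:waves} and of Theorem \ref{t:spread}(ii)]
\emph{Nonexistence.} The first claim of Proposition \ref{p:low} excludes $c\le0$. If $c>0$, then $\phi$ is integrable at $+\infty$. So \eqref{e:bulk} applies to $u_j=\phi(x_j-ct)$ for a suitable $x_0$, and it gives $c\ge c_L/2$ for small $h$. Theorem \ref{t:waves}(ii) now follows from Proposition \ref{p:limit}.

If $K=1$, then $F$ is monotone and bounded, with $F(-\infty)=\int g(\phi)>0$. So $\phi$ tends to a zero of $g$ at $-\infty$. By Lemma \ref{l:wave}(ii), this zero is $1$.

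\smallskip\noindent\emph{Existence.} We use a normalized problem on bounded intervals, following the method of \cite{BNS}. Let $c_+\ge\bar c+\eps$ and $\delta\in(0,1)$. For $p\in[0,1]$ we make one of two choices:
\[
{\rm(A)}\quad c=c_+,\quad\vartheta=(1-p)\delta;\qquad\qquad{\rm(B)}\quad c=(1-p)c_-+pc_+,\quad\vartheta=0 .
\]
Choice (B) is used only if $\bar c>c_L$, with $c_\pm=\bar c\pm\eps$ and $\eps$ so small that $c_->c_L$.

Given $\psi\in C([-L,L];[0,K])$, extend it by $K$ to the left and by $\vartheta$ to the right. Let $\phi$ solve
\[
-c\phi'=h^{-2}\bigl(\Phi(\psi(\xi+h))+\Phi(\psi(\xi-h))-2\Phi(\phi)\bigr)+g(\phi),\qquad\phi(L)=\vartheta .
\]
Then $\phi$ takes values in $[0,K]$, and its Lipschitz constant does not depend on $\psi$, $p$ or $L$. Set $\mathcal N(\psi)=\max_{[0,L]}\psi$, and let $\Pi$ be the projection onto $[0,1]$. By Schauder's theorem, the map
\[
(\psi,p)\longmapsto\bigl(\phi,\ \Pi(p+\mathcal N(\psi)-\delta)\bigr)
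\]
has a fixed point $(\phi_L,p_L)$. Write $\mathcal N=\mathcal N(\phi_L)$. If $\mathcal N>\delta$, then $p_L=1$, so $c=c_+$ and $\vartheta=0$. If $\mathcal N<\delta$, then $p_L=0$. This is impossible in case (A), and it gives $c=c_-$ in case (B).

Let $\xi_L$ be the last point of $[-L,L]$ where $\phi_L=\delta$, or $\xi_L=-L$ if there is none. We let $L\to\infty$ along a subsequence, with $h$ fixed and small.

Suppose that $L-\xi_L$ stays bounded. Then $\mathcal N\ge\delta$, and $\phi_L(\cdot+L)$ converges to a nonzero solution of \eqref{e:W} on $(-\infty,0)$. If $\mathcal N=\delta$, this contradicts Lemma \ref{l:wave}(iii). If $\mathcal N>\delta$, the limit vanishes on $[0,\infty)$. It then generates a steep delayed solution with speed $c_+$. This contradicts the upper bound $\bar c+\eps/2$ from Section \ref{s:up}. Note that the smallness of $h$ required here does not depend on $c_+$.

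Suppose that $\xi_L+L$ stays bounded. Then $\mathcal N<\delta$, and $\phi_L(\cdot-L)$ converges to a forced wave with speed $c_-<\bar c$, by Lemma \ref{l:wave}(ii). For small $h$ this contradicts Proposition \ref{p:limit}.

Hence $\phi_L(\cdot+\xi_L)$ converges to a solution $\phi$ of \eqref{e:W} on $\R$, with $\phi(0)=\delta$ and $\phi\le\delta$ on $[0,\infty)$. By Lemma \ref{l:wave}(ii) it is a lattice wave. Choice (A) proves Theorem \ref{t:waves}(i).

\smallskip\noindent\emph{A steep wave.} If $\bar c=c_L$, Theorem \ref{t:spread}(ii) follows from part (i). Otherwise we use choice (B). Since $c_->c_L$, we have $c_-\lambda/D(0)>\lambda^2+\dot g(0)/D(0)$. So, for small $\delta$ and $h$,
\[
\frac{c_-\lambda\,\Phi(\rho)}{D(\rho)}>\frac{2(\cosh\lambda h-1)}{h^2}\,\Phi(\rho)+g(\rho)\qquad\text{for }0<\rho\le\delta .
\]
By \eqref{e:W}, the maximum of $e^{\lambda\xi}\Phi(\phi_L)$ over $[\xi_L,\infty)$ cannot then be attained in $(\xi_L+h,L)$. Hence $\Phi(\phi(\xi))\le\Phi(\delta)e^{-\lambda(\xi-h)}$ for $\xi\ge0$. Thus $\phi(x_j-ct)$ is a steep solution with speed $c\ge\bar c-\eps$.
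\end{proof}

\section{Comparison with continuous wavefronts and examples}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{t:pnp}]
(i) Lemma \ref{l:ode}(i) gives $\bar c\ge c^*_{p,r}$. Conversely, let $c>c^*_{p,r}$. Add $(c-c^*_{p,r})\rho$ to a solution on $(0,\alpha)$ with speed $c^*_{p,r}$, and continue it with slope $c$ on $[\alpha,b]$. We obtain a function $y$ such that
\begin{equation}\label{e:y2}
y(0)=0,\qquad y>0\quad\text{and}\quad\dot y+\bar q/y\le c\quad\text{in }(0,b],\qquad y(b)>c(b-\alpha).
\end{equation}
If $b\ge1$, this proves that $\bar c=c^*_{p,r}$.

Let $b<1$ and $c_1=c^*_{p,l}$, and assume also $c(1-\alpha)\ge c_1(1-\beta)$. Let $y_1$ be the solution on $(\beta,1)$ with speed $c_1$ recalled in Section \ref{s:main}; then $y_1(b)\le c_1(b-\beta)$. For $\tau>0$, the function
\[
y_1+(c_1-c)^+(1-\rho)+\tau
\]
is a positive lower solution of \eqref{e:y} on $[b,1]$. Its value at $b$ is at most $c(b-\alpha)+\tau$, which is less than $y(b)$ for small $\tau$. So $y$ extends to $[b,1]$ as a positive solution, and $\bar c\le c$. This proves \eqref{e:gap}.

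(ii) By the above, $b<1$. Suppose that $\Xi_h(\alpha)-\Xi_h(b)$ stays bounded away from $0$ along a subsequence. By \eqref{e:match} and Lemma \ref{l:wave}(i), $\tilde v_h\ge\Phi(\alpha)/2$ on an interval of fixed length to the left of $\Xi_h(\alpha)$. Since $g\ge\Phi/C$ on $[0,b]$, it follows that $\nu:=\Gamma(b)-\Gamma(\alpha)>0$. The function $Z$ in \eqref{e:Z}, with $c=\bar c$, then satisfies $Z\ge Y+\nu$ on $(b,1)$.

Let $y_2$ satisfy \eqref{e:y2} with a speed $c_2\in(c^*_{p,r},\bar c)$. For small $\tau>0$ define
\[
y=\begin{cases}(1-\tau)Z+\tau y_2&\text{on }[0,b],\\
Z+\tau\bigl(y_2(b)-Z(b)\bigr)-\tau(\bar c-c_2)(\rho-b)&\text{on }[b,1].\end{cases}
\]
Then $y$ is admissible and $\dot y+\bar q/y\le\bar c-\tau(\bar c-c_2)$. On $[0,b]$ this follows from the convexity of $1/y$, and on $[b,1]$ from $y\ge Y+\nu/2$. This contradicts \eqref{e:c}.
\end{proof}

\begin{remark}
Suppose that $D>0$ in $(0,\alpha)$ and $D<0$ in $(\alpha,1)$. The proof of (i) gives $\bar c=c^*_{p,r}$. The threshold of the continuous wavefronts is instead $\max\{c^*_{p,r},c^*_{n,l}\}$, where $c^*_{n,l}$ comes from the interval $(\alpha,1)$; see \cite[Theorem 2.1]{BCM}. Thus $c^*_{n,l}$ does not affect the critical speed of the lattice.
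\end{remark}

In the first two examples we take, on $[0,1]$,
\[
g=\rho(1-\rho),\qquad D=(\rho-\alpha)(\rho-\beta),\qquad\alpha<\beta<3\alpha .
\]
Then $\Phi(\beta)=\beta^2(3\alpha-\beta)/6>0$ and $b=(3\beta-\alpha)/2$. By \eqref{e:BCM}, $c^*_{p,r}=c_L=2\sqrt{\alpha\beta}$.

\begin{example}\label{x:1}
Here all invasions have the same limiting speed, and no continuous wavefront has that speed. Let $\alpha=1/7$ and $\beta=5/12$. Since $(\rho-\alpha)g\le\frac67\rho^2(1-\rho)\le\frac8{63}$, \eqref{e:BCM} gives
\[
\Bigl(\frac{1-\beta}{1-\alpha}\,\frac{c^*_{p,l}}2\Bigr)^2\le\frac{343}{5832}<\frac5{84}=\Bigl(\frac{c_L}2\Bigr)^2<\frac{115}{1728}=\dot D(\beta)g(\beta).
\]
So $\bar c=c_L$ by \eqref{e:gap}. The speed of every steep solution tends to $c_L\approx0.488$, while $c^*_{pnp}>0.515$.
\end{example}

\begin{example}
Here linear determinacy fails for all steep data. Let $\alpha=1/20$ and $\beta=1/10$, so that $b=1/8$. An admissible solution of \eqref{e:y} satisfies $y\dot y\le c^2\rho-q$, whence $\fc(q)^2\ge2\int_0^1q$. Thus
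\[
\uc^2\ge2\int_{1/8}^1Dg>0.07>0.02=c_L^2 .
\]
It follows that $c_L<\uc\le\bar c<c^*_{pnp}$. The slowest lattice waves develop a shock from $1/8$ to $1/20$.
\end{example}

\begin{example}
The ratio $c^*_{pnp}/\bar c$ can be arbitrarily large. In Example \ref{x:1}, modify $D$ in a small neighborhood of $\beta$, keeping its sign and its integral, so that $\dot D(\beta)$ becomes large. The function $\bar\Phi$ does not change, so the speed of every steep solution still tends to $c_L$. On the other hand $c^*_{pnp}\ge2\sqrt{\dot D(\beta)g(\beta)}$.
\end{example}

\end{document}
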